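\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\So}{\mathbb S}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\CO}{\mathcal O}
\newcommand{\FG}{\mathcal F_G}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname*{colim}}

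\title{Tambara Functors and Witt Vectors for Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brun proved that the zeroth homotopy groups of a commutative ring spectrum with an action of a finite group form a Tambara functor. We extend this to every Lie group and show that the structure found is complete: it contains all natural operations, and Tambara functors are equivalent to Eilenberg--MacLane commutative ring spectra. For compact Lie groups we construct Witt vectors and a Teichm\"uller homomorphism, which is split injective for periodic unitary cobordism. For finite groups we show that the even-dimensional geometric unitary cobordism rings form a Tambara functor.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, a Tambara functor is a system of commutative rings, one for each subgroup, related by restrictions, transfers and multiplicative norms \cite{Tambara}. Brun \cite{Brun} proved that the groups $\pi_0^HT$ of a strictly commutative ring spectrum $T$ with an action of $G$ form a Tambara functor $\widetilde T$. From this he obtained a ring homomorphism from the Witt vectors of Dress and Siebeneicher \cite{DS} to $\pi_0^GT$, and he showed that it is injective for the periodic unitary cobordism spectrum $MP$.

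For finite groups the first of these results has since been completed. Ullman \cite{Ullman} identified Tambara functors with Eilenberg--MacLane commutative ring $G$-spectra, and the papers \cite{CHLL,LLP} identify space-valued Tambara functors with connective ones. For compact Lie groups, Greenlees and May \cite{GM} constructed norms along subgroups of finite index, and Hilman, Juran and Stewart \cite{HJS} recently constructed distributive norms of finite index on the category of $G$-spectra. Schwede \cite[Chapter 5]{Schwede} determined the structure on $\pi_0$ of a \emph{global} commutative ring spectrum, which involves inflations and all compact Lie groups at once. We know of no such description for a single Lie group of positive dimension. Tambara's definition does not carry over as it stands, since a pull-back of orbits usually has infinitely many orbits.

We replace Tambara's diagrams of finite $G$-sets by diagrams $X\leftarrow A\to B\to Y$ of $G$-manifolds, called bispans, and we identify two bispans when certain Euler characteristics agree. This gives a notion of Tambara functor for every Lie group, which is the usual one for finite groups. Non-compact groups, in particular infinite discrete groups, are allowed. As in \cite{DHLPS}, homotopy groups are then indexed by the compact subgroups. Let $\FG$ be the category of finite disjoint unions of orbits $G/H$ with $H$ compact. Our main result is the following.

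\begin{thm}\label{main}
Let $G$ be a Lie group.
\begin{enumerate}
\item[(i)] Every commutative ring $G$-spectrum $T$ has a natural Tambara functor $\widetilde T$ with $\widetilde T(G/H)=\pi_0^HT$.
\item[(ii)] For $X,Y$ in $\FG$, every map of sets $\widetilde T(X)\to\widetilde T(Y)$ natural in $T$ is induced by a bispan, which is unique up to Euler equivalence.
\item[(iii)] The functor $T\mapsto\widetilde T$ is an equivalence from the homotopy category of Eilenberg--MacLane commutative ring $G$-spectra to the category of Tambara functors.
\end{enumerate}
\end{thm}

The homotopy category in (iii) is obtained from the commutative ring $G$-spectra with homotopy groups concentrated in degree zero by inverting the $\pi_*$-isomorphisms. Parts (ii) and (iii) say that no operation and no relation can be added to part (i). An explicit basis for the operations is given in Proposition \ref{basis}. For instance, norms of positive-dimensional index exist for ring spectra \cite{BHM}, but not for elements of $\pi_0$:

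\begin{cor}\label{nonorm}
Let $H\le K$ be compact subgroups of $G$. There is a natural map $\pi_0^HT\to\pi_0^KT$ preserving $0$ and $1$ if and only if $H$ has finite index in $K$.
\end{cor}

The connection with Witt vectors extends to compact Lie groups.

\begin{thm}\label{witt}
Let $G$ be a compact Lie group. There is a functor $\W_G$ from commutative rings to commutative rings, equal to that of Dress and Siebeneicher for finite $G$, and for every Tambara functor $S$ a natural ring homomorphism
\[
\tau_S\colon \W_G\bigl(S(G/e)^G\bigr)\to S(G/G).
\]
For the sphere spectrum it is an isomorphism from $\W_G(\Z)$ to the Burnside ring $\pi_0^G\So$.
\end{thm}

\begin{thm}\label{split}
For every compact Lie group $G$ the homomorphism $\tau\colon\W_G(\pi_0MP)\to\pi_0^GMP$ is a split monomorphism of abelian groups.
\end{thm}

The splitting is new also for finite groups, and for those it cannot be chosen multiplicative unless $G=e$ (Remark \ref{noring}). Theorem \ref{image} describes the image in terms of fixed point data. One coordinate of $\tau$ is the transfer from the trivial subgroup, for which a splitting of homology theories is due to Abouzaid and Bai \cite{AB}.

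Let $\U_*^G$ be the cobordism ring of closed $G$-manifolds with an invariant complex structure on $TM\oplus\R^j$ for some $j$, where $G$ acts trivially on $\R^j$. Brun was not able to show that these rings form a Tambara functor, and his embedding of $\W_G(\U_*)$ in $\U_*^G$ involves a choice of representing manifolds. The difficulty is that a norm turns $\R^j$ into a non-trivial representation. We settle the question for the commutative rings $\U^G_{\mathrm{ev}}=\bigoplus_d\U^G_{2d}$.

\begin{thm}\label{geom}
Let $G$ be finite. The rings $\U^H_{\mathrm{ev}}$ for $H\le G$, with their usual restriction and induction maps, form a Tambara functor in which the norm from $H$ to $K$ of an almost complex $H$-manifold $M$ is the class of $\map^H(K,M)$. The resulting canonical ring homomorphism $\W_G(\U_*)\to\U^G_{\mathrm{ev}}$ is a split monomorphism of abelian groups.
\end{thm}

We make no claim about odd-dimensional classes, or about a space-valued version of Theorem \ref{main}.

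Our proofs use no model structures. Norms and transfers are given by formulas on representing maps, the transfer being that of Becker--Gottlieb and Dold \cite{BG,Dold}. Euler characteristics enter as in tom Dieck's Burnside ring \cite{tD75}. The plan of realizing a Tambara functor by generators and relations is Ullman's, and the fixed point maps for $MP$ are Brun's. Theorem \ref{geom} rests on the observation that a wedge of Madsen--Tillmann spectra is strictly commutative and already has the geometric cobordism ring as its $\pi_0$.

Section \ref{sec:tam} defines Tambara functors, and Section \ref{sec:con} constructs the operations on $\widetilde T$. Section \ref{sec:free} computes $\widetilde T$ for free commutative ring spectra and proves parts (i) and (ii) of Theorem \ref{main}. Part (iii) is proved in Section \ref{sec:EM}. Witt vectors are treated in Section \ref{sec:witt} and cobordism in Section \ref{sec:cob}. Section \ref{sec:trans} is an appendix on transversality.

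\section{Tambara Functors}\label{sec:tam}

Let $G$ be a Lie group. The letters $H$ and $K$ always denote compact subgroups, and $W_HK=N_HK/K$ is the Weyl group.

By a \emph{$G$-manifold} we mean a finite disjoint union of manifolds $G\times_HF$, where $F$ is a closed smooth $H$-manifold whose components may have different dimensions. Maps of $G$-manifolds are smooth and equivariant. Such a map $B\to Y$ is proper, and if $Y=G\times_HF$, then $B=G\times_HF'$, where $F'$ is the preimage of $F$. The standard embedding theorems for compact groups therefore give two facts: $B$ embeds over $Y$ in a $G$-vector bundle on $Y$, and every $G$-vector bundle on $B$ embeds in one pulled back from $Y$.

A \emph{covering} is a map of $G$-manifolds that is a local diffeomorphism. Its fibers are finite and may be empty. Coverings and submersions are stable under pull-back. Given a covering $f\colon X\to Y$ and a submersion $p\colon A\to X$, let $q\colon\Pi_fA\to Y$ have fibers $\prod_{x\in f^{-1}(y)}p^{-1}(x)$. Locally on $Y$ this is a finite fiber product of submersions, so $q$ is a submersion of $G$-manifolds. We obtain the \emph{exponential diagram}
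\begin{equation}\label{expo}
\begin{CD}
X @<p<< A @<e<< X\times_Y\Pi_fA\\
@VfVV @. @VVf'V\\
Y @= Y @<q<< \Pi_fA,
\end{CD}
\end{equation}
where $e$ is evaluation and $f'$ is the projection.

\begin{defn}
A \emph{bispan} is a diagram $X\xleftarrow rA\xrightarrow nB\xrightarrow tY$ of $G$-manifolds in which $n$ is a covering and $t$ is a submersion. The category $U^G$ has the objects of $\FG$ as objects and isomorphism classes of bispans as morphisms. Composition is given by Tambara's rule
\[
[Y\leftarrow C\xrightarrow gD\to Z]\circ[X\leftarrow A\to B\to Y]=[X\leftarrow A''\to\widetilde D\to Z],
\]
where $\widetilde D=\Pi_g(B\times_YC)$ and $A''=A\times_B(C\times_D\widetilde D)$.
\end{defn}

The canonical bijections that prove associativity for sets are equivariant diffeomorphisms here. As for finite groups, disjoint union is the product in $U^G$. Note that $A$ and $B$ may have infinitely many orbits.

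A \emph{$K$-monomial} on $X$ is a finite $K$-set $Z$ with a $K$-map $z\colon Z\to X$, taken up to isomorphism of $Z$ and $K$-homotopy of $z$. Actions on finite sets are assumed continuous. Let $\Mon_K(X)$ be the set of $K$-monomials. Let $\phi=[X\leftarrow A\to B\to Y]$ be a bispan and $y\in Y^K$. Each point $b$ of the closed manifold $B_y^K$ gives a $K$-monomial $A_b\to X$, which depends only on the component $C$ of $b$. We denote it by $z_C$ and put
\[
\phi_{y,K}=\sum_{C\in\pi_0(B_y^K)}\chi(C)\,z_C\ \in\ \Z[\Mon_K(X)].
\]

\begin{defn}
Two bispans $\phi,\psi$ from $X$ to $Y$ are \emph{Euler equivalent} if $\phi_{y,K}=\psi_{y,K}$ for all $K$ and all $y\in Y^K$. A \emph{Tambara functor} is a product-preserving set-valued functor on $U^G$ that takes the same value on Euler equivalent bispans.
\end{defn}

For a map $f$ in $\FG$, a Tambara functor $S$ has a restriction $f^*$, a transfer $f_+$ and, if $f$ is a covering, a norm $f_\bullet$. Transfer and norm along fold maps make $S(X)$ a commutative semi-ring. Disjoint union of the middle terms of bispans corresponds to addition. Multiplying $A$ and $B$ by a closed surface of Euler characteristic $-1$ changes the sign of every $\phi_{y,K}$. Hence $S(X)$ is a ring, and the Euler equivalence classes of bispans form abelian groups $\overline U^G(X,Y)$.

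For $K\le H$ and a $K$-monomial $z\colon Z\to X$ we have the \emph{basic bispan}
\[
\beta(K,z)=[X\leftarrow G\times_KZ\to G/K\to G/H].
\]
The next result is proved in Section \ref{sec:free}.

\begin{prop}\label{basis}
Euler equivalence is compatible with composition. The group $\overline U^G(X,G/H)$ is free abelian on the $\beta(K,z)$, where $(K,z)$ runs through the $H$-conjugacy classes of pairs with $W_HK$ finite.
\end{prop}

Thus Tambara functors are the product-preserving functors on the quotient category $\overline U^G$. By Yoneda's lemma $\overline U^G(X,-)$ is the free Tambara functor on an element at $X$.

\begin{remark}
Let $G$ be finite and let $U^G_+$ be Tambara's category of bispans of finite $G$-sets. By Proposition \ref{basis}, $\overline U^G(X,-)$ is the group completion of $U^G_+(X,-)$. The group completion of a semi Tambara functor has a unique compatible Tambara structure \cite[Theorem 6.1]{Tambara}. So $\overline U^G(X,-)$ is also free in Tambara's sense, and our definition is equivalent to his.
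\end{remark}

\section{Constructing Tambara Functors}\label{sec:con}

A \emph{commutative ring $G$-spectrum} is a commutative orthogonal ring spectrum $T$ with a continuous action of $G$ by ring automorphisms. We make no cofibrancy assumption. For an inner product space $V$ put $\Omega T(V)=\map_*(S^V,T(V))$. The structure maps of $T$ make $\Omega T$ a continuous functor on linear isometric embeddings. For a finite family of inner product spaces, multiplication gives a natural map
\[
\prod_{i\in I}\Omega T(V_i)\to\Omega T\Bigl(\bigoplus_{i\in I}V_i\Bigr).
\]
These products are associative and unital. Since $T$ is commutative, they do not depend on an ordering of $I$.

Let $\xi$ be a Euclidean $G$-vector bundle on a $G$-manifold $X$. A \emph{cocycle} on $\xi$ is a continuous equivariant section $x$ of the bundle with fibers $\Omega T(\xi_a)$, $a\in X$. Let $\widetilde T(X)$ be the set of cocycles, on all bundles, modulo equivariant homotopy and stabilization along isometric embeddings of bundles. Any two embeddings $\xi\to\xi'$ and $\xi\to\xi''$ are homotopic in $\xi'\oplus\xi''$. It follows that
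\[
\widetilde T(G\times_HF)=\colim_V\,[F_+\wedge S^V,T(V)]^H,
\]
where $V$ runs through the finite-dimensional subrepresentations of a complete $H$-universe. In particular $\widetilde T(G/H)=\pi_0^HT$. Restrictions $f^*$ are defined by pull-back.

\begin{construction}[Norms]
Let $f\colon X\to Y$ be a covering and $x$ a cocycle on $\xi$. Let $f_\oplus\xi$ be the bundle with fibers $\bigoplus_{a\in f^{-1}(y)}\xi_a$. The formula
\[
(f_\bullet x)_y=\prod_{a\in f^{-1}(y)}x_a
\]
defines a cocycle on $f_\oplus\xi$. It respects homotopy and stabilization, and so defines $f_\bullet\colon\widetilde T(X)\to\widetilde T(Y)$.
\end{construction}

\begin{construction}[Transfers]
Let $q\colon B\to Y$ be a submersion. A \emph{collapse datum} for $q$ consists of an embedding of $B$ over $Y$ in a bundle $\eta$, an invariant open neighborhood $O\subseteq\eta$ of $B$, a retraction $\rho\colon O\to B$, and a proper map $h\colon O\to\eta$. The maps $\rho$ and $h$ are equivariant maps over $Y$, and we require that
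\[
h^{-1}(0)=B,\qquad h(v)=v-\rho(v)\ \text{ for $v$ near $B$}.
\]
A fiberwise tubular neighborhood provides such a datum.

Every class in $\widetilde T(B)$ is represented by a cocycle $x$ on a bundle $q^*\zeta$. We define a cocycle on $\eta\oplus\zeta$ by
\begin{equation}\label{transfer}
(q_+x)_y(v,w)=h(v)\cdot x_{\rho(v)}(w)\qquad\text{for }v\in O_y,
\end{equation}
and by sending all other points to the base point. The dot denotes the structure map of $T$. The formula is continuous because $h$ is proper.
\end{construction}

The class of $q_+x$ is unchanged by homotopies of $x$ and by enlarging $\zeta$, so it depends only on the class of $x$. We recall why it does not depend on the datum. The sets $\{|h|<\epsilon\}$ form a basis of invariant neighborhoods of $B$. Pushing their complements radially to infinity shows that only the germ of $\rho$ along $B$ matters. Two germs $\rho_0,\rho_1$ are joined by the retractions $\rho_0\circ((1-s)\rho_0+s\rho_1)$, so only the embedding matters. Replacing $\eta$ by $\eta\oplus\eta'$ and $h$ by $h\times\id$ merely stabilizes $q_+x$. Finally, embeddings in $\eta$ and in $\eta'$ are isotopic in $\eta\oplus\eta'$, and a datum over $Y\times[0,1]$ gives a homotopy.

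Transfer and norm along a fold map are the usual sum and product.

\begin{prop}\label{functor}
Sending $[X\xleftarrow rA\xrightarrow nB\xrightarrow tY]$ to $t_+n_\bullet r^*$ makes $\widetilde T$ a product-preserving functor on $U^G$, naturally in $T$.
\end{prop}

\begin{proof}
Products are clearly preserved. The composition rule of $U^G$ is obtained by rewriting a composite with three kinds of relations: functoriality of the three operations, base change for norms and transfers, and the distributive law $f_\bullet p_+=q_+f'_\bullet e^*$ for \eqref{expo}. We verify these.

Functoriality of restrictions and norms, and base change for norms, hold for cocycles. Base change for transfers holds because collapse data pull back.

Let $p\colon A\to B$ and $q\colon B\to Y$ be submersions. Choose a datum $(O,\rho,h)$ for $q$ in $\eta$ and a datum $(O',\rho',h')$ for $p$ in a bundle $q^*\eta'$. Put
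\begin{gather*}
O''=\{(v,v')\in\eta\oplus\eta' : v\in O,\ (\rho v,v')\in O'\},\\
\rho''(v,v')=\rho'(\rho v,v'),\qquad h''(v,v')=\bigl(h(v),h'(\rho v,v')\bigr).
\end{gather*}
This is a datum for $qp$. Here we use $p\rho'(\rho v,v')=\rho v$ to see that $h''=\id-\rho''$ near $A$. With these data \eqref{transfer} gives $(qp)_+x=q_+p_+x$.

For the distributive law choose a datum $(O,\rho,h)$ for $p$ in a bundle $\eta$ on $X$. Taking products over the fibers of $f$ gives a datum $(\Pi_fO,\Pi_f\rho,\Pi_fh)$ for $q$ in $f_\oplus\eta$. Let $x$ be a cocycle on $p^*\zeta$. Over $y\in Y$ both $f_\bullet p_+x$ and $q_+f'_\bullet e^*x$ are given by
\[
(v_a,w_a)_{a\in f^{-1}(y)}\longmapsto\prod_{a\in f^{-1}(y)}h(v_a)\cdot x_{\rho(v_a)}(w_a),
\]
under the isomorphism $f_\oplus(\eta\oplus\zeta)\cong f_\oplus\eta\oplus f_\oplus\zeta$.
\end{proof}

It remains to show that $\widetilde T$ respects Euler equivalence. For this we use the geometric fixed point rings
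\[
\Phi^KT=\colim_V\,[S^{V^K},T(V)^K]
\]
and the ring homomorphisms $\varphi^K\colon\pi_0^KT\to\Phi^KT$ given by passing to fixed points. For $x\in\widetilde T(B)$ and $b\in B^K$ we write $\varphi^K_b(x)=\varphi^K(x_b)$. This depends only on the component of $b$ in $B^K$. For $x\in\pi_0^HT$ and $K\le H$ we write $\varphi^K(x)$ for $\varphi^K(\res^H_Kx)$.

\begin{lem}\label{hopf}
For a submersion $q\colon B\to Y$, a point $y\in Y^K$ and $x\in\widetilde T(B)$,
\[
\varphi^K_y(q_+x)=\sum_{C\in\pi_0(B_y^K)}\chi(C)\,\varphi^K_C(x).
\]
\end{lem}

\begin{proof}
The $K$-fixed points over $y$ of a collapse datum for $q$ form a collapse datum for the closed manifold $B_y^K$. By Hopf's index theorem, the stable class of $v\mapsto h(v)\wedge\rho(v)$ in $\pi_0\Sigma^\infty(B_y^K)_+=\Z[\pi_0B_y^K]$ is $\sum\chi(C)\,C$. Now use \eqref{transfer}.
\end{proof}

\section{Free Commutative Ring Spectra}\label{sec:free}

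Let $\xi$ be a bundle with non-zero fibers on an object $X$ of $\FG$. Let $\mathbf L(\xi,W)$ be the space of pairs consisting of a point $a\in X$ and a linear isometric embedding $\xi_a\to W$. Define an orthogonal $G$-spectrum by
\[
E_\xi(W)=S^W\wedge\mathbf L(\xi,W)_+.
\]
By Yoneda's lemma, $G$-maps $E_\xi\to T$ are the same as cocycles on $\xi$. Let $P_\xi=\PP E_\xi=\bigvee_nE_\xi^{\wedge n}/\Sigma_n$ be the free commutative ring spectrum, and let $\iota\in\widetilde P_\xi(X)$ be the class of the tautological cocycle. Every class in $\widetilde T(X)$ is the image of $\iota$ under a ring map $P_\xi\to T$, for some $\xi$.

Smash products of the spectra $E_\xi$ correspond to external direct sums of bundles. Hence $P_\xi(W)=S^W\wedge Q(W)_+$, where
\[
Q(W)=\coprod_{n\ge0}\bigl\{(a_1,\dots,a_n,\ \xi_{a_1}\oplus\dots\oplus\xi_{a_n}\hookrightarrow W)\bigr\}\big/\Sigma_n.
\]
The actions of the symmetric groups are free because $\xi$ has non-zero fibers.

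We use the following consequence of the tom Dieck splitting \cite[Theorem 3.3.15]{Schwede}. For a compact Lie group $H$ and an $H$-space $Q$, the group $\pi_0^H\Sigma^\infty Q_+$ is free abelian on the transfers from $K$ to $H$ of the classes of points of $Q^K$. The basis is indexed by the conjugacy classes of pairs $(K,z)$ with $W_HK$ finite and $z\in\pi_0(Q^K)$.

\begin{prop}\label{free}
For every $Y$ in $\FG$, the map $\phi\mapsto\widetilde P_\xi(\phi)(\iota)$ induces a bijection $\overline U^G(X,Y)\to\widetilde P_\xi(Y)$.
\end{prop}

\begin{proof}
We may assume $Y=G/H$. Let $Q$ be the union of the $Q(W)$ over a complete $H$-universe. By compactness $\pi_0^HP_\xi=\pi_0^H\Sigma^\infty Q_+$.

Let $K\le H$. Since the symmetric groups act freely, a point of $Q^K$ consists of a finite $K$-set $Z$, a $K$-map $z\colon Z\to X$ and a $K$-equivariant isometric embedding of $\bigoplus_{i\in Z}\xi_{z(i)}$ in the universe, up to isomorphism. The embeddings form a bundle with contractible fibers over $\map^K(Z,X)$. Therefore
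\[
\pi_0(Q^K)=\Mon_K(X),\qquad\Phi^KP_\xi=\Z[\Mon_K(X)].
\]
For a bispan $\phi$ with maps $r,n,t$ and a point $b\in B^K$, the formula for the norm shows that $\varphi^K_b(n_\bullet r^*\iota)$ is the monomial $A_b\to X$. Lemma \ref{hopf} now gives
\begin{equation}\label{marks}
\varphi^K_y\bigl(\widetilde P_\xi(\phi)(\iota)\bigr)=\phi_{y,K}.
\end{equation}

The basis elements of the tom Dieck splitting are the values on $\iota$ of the basic bispans $\beta(K,z)$ with $W_HK$ finite. Sums and negatives are realized by bispans, so our map is surjective.

By \eqref{marks}, the basis element indexed by $(K,z)$ is killed by $\varphi^{K'}$ unless $K'$ is subconjugate to $K$ in $H$, and $\varphi^K$ sends it to $\sum_{w\in W_HK}wz$. A non-trivial linear combination of basis elements is therefore detected by $\varphi^K$, for $K$ maximal among the subgroups that occur. So the $\varphi^K$ are jointly injective. By \eqref{marks}, two bispans have the same value on $\iota$ if and only if they are Euler equivalent.
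\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and Proposition \ref{basis}]
Every class in $\widetilde T(X)$ is an image of some $\iota$. So by Proposition \ref{free} two bispans are Euler equivalent if and only if they induce the same map on $\widetilde T$ for all $T$. Together with Proposition \ref{functor} this shows that $\widetilde T$ is a Tambara functor and that Euler equivalence is compatible with composition. The basis was found in the preceding proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\theta$ be a natural map. For each $\xi$ there is a unique $\phi_\xi\in\overline U^G(X,Y)$ which agrees with $\theta$ on $\iota\in\widetilde P_\xi(X)$. Stabilization gives a ring map $P_{\xi\oplus\xi'}\to P_\xi$ that preserves $\iota$. Hence $\phi_\xi=\phi_{\xi\oplus\xi'}=\phi_{\xi'}$. By naturality this one class agrees with $\theta$ on all elements.
\end{proof}

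\begin{proof}[Proof of Corollary \ref{nonorm}]
If the index is finite, take the norm. Otherwise $\dim H<\dim K$, so the only $K$-monomial on $G/H$ is the empty one. By Theorem \ref{main}(ii) and Lemma \ref{hopf}, $\varphi^K\circ\theta$ is then constant for every natural map $\theta$. For $T=\So$ we have $\Phi^KT=\Z$, so $\theta$ cannot preserve both $0$ and $1$.
\end{proof}

\section{Eilenberg--MacLane Ring Spectra}\label{sec:EM}

In this section $\xi$ may be a bundle with non-zero fibers on an arbitrary disjoint union of orbits $X_i$. We call the rings $P_\xi$ \emph{free}. They are closed under smash products. Passing to the colimit over finite sets of orbits in Proposition \ref{free}, we see that $\widetilde P_\xi$ is the free Tambara functor on the tautological classes $\iota_i\in\widetilde P_\xi(X_i)$.

For $n\ge0$ and $k\ge1$, splitting off the diagonal in $(\R^n)^k$ gives
\[
(S^n\wedge E_\xi)^{\wedge k}/\Sigma_k\cong S^n\wedge C(n,k,\xi),\quad
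C(n,k,\xi)=(S^{n(k-1)}\wedge E_\xi^{\wedge k})/\Sigma_k.
\]
Call a spectrum \emph{elementary} if it is a wedge of finite, possibly empty, smash products of spectra $C(n,k,\xi)$. Its value on an $H$-representation $W$ is the smash product of $S^W$ with a wedge of Thom spaces of $H$-vector bundles over smooth $H$-manifolds. By equivariant obstruction theory elementary spectra are connective. Call $T$ \emph{tame} if $T\wedge C$ is connective for all elementary $C$. Free rings are elementary, and hence tame.

Let $E=S^n\wedge E_\xi$ and $P=\PP E=\So\vee\overline P$. Given a map $u\colon E\to T$, we \emph{cone off} $u$ by forming the push-out of commutative rings
\[
T'=T\wedge_P\PP(CE),
\]
where $CE$ is the cone on $E$.

\begin{lem}\label{cone}
If $T$ is tame, then so is $T'$. The map $T\to T'$ is an h-cofibration and induces isomorphisms on $\pi_j^H$ for $j<n$. There are exact sequences
\[
\pi_n^H(T\wedge\overline P)\to\pi_n^HT\to\pi_n^HT'\to0,
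\]
where the first map is induced by $u$ and the multiplication.
\end{lem}

\begin{proof}
The cone $CE$ is the realization of a simplicial spectrum with $k+1$ wedge copies of $E$ in degree $k$. Hence $T'$ is the realization of the bar construction $[k]\mapsto T\wedge P^{\wedge k}$, formed with the augmentation $P\to\So$ that collapses $\overline P$. The degeneracies are inclusions of wedge summands. So the skeleta are included by h-cofibrations, with quotients $S^k\wedge T\wedge\overline P^{\wedge k}$, and the $1$-skeleton is the mapping cone of $T\wedge\overline P\to T$.

We have $\overline P=S^n\wedge C$ with $C$ elementary. As $T$ is tame, the homotopy groups of the $k$-th quotient vanish below degree $k+nk$. This gives the statements on homotopy groups. Smashing the filtration with an elementary spectrum shows that $T'$ is tame.
\end{proof}

\begin{lem}\label{relations}
Let $T$ be free, let $\epsilon\colon\widetilde T\to S$ be a surjection of Tambara functors, and let $n=0$. Suppose that the classes represented by $u$ on the orbits lie in the kernel of $\epsilon$ and include all elements of the kernel at every $G/H$. Then $\epsilon$ induces an isomorphism $\widetilde{T'}\cong S$.
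\end{lem}

\begin{proof}
By Lemma \ref{cone}, $\widetilde{T'}$ is the cokernel of $d_0-d_1$, where $d_0,d_1\colon T\wedge P\to T$ are the face maps. The image of $d_0-d_1$ contains the classes of $u$, and so it contains $\ker\epsilon$. The morphisms $\epsilon d_0$ and $\epsilon d_1$ agree on the generators of the free Tambara functor $\widetilde{T\wedge P}$, so they are equal. Hence the image is exactly $\ker\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\xi$ run through the bundles $G\times_HV$, with $H$ compact and $V$ an orthogonal representation of $H$ on some $\R^m$, $m\ge1$. Every element of $\pi_n^HT$ is represented by a map $S^n\wedge E_\xi\to T$.

Given a Tambara functor $S$, let $\HH_0S$ be the free ring with one generator $E_\xi$ for each pair $(\xi,s)$ with $s\in S(G/H)$. It comes with a surjection $\widetilde{\HH_0S}\to S$. Obtain $\HH_1S$ by coning off all maps $E_\xi\to\HH_0S$ whose class goes to zero in $S$. For $n\ge1$ obtain $\HH_{n+1}S$ by coning off all maps $S^n\wedge E_\xi\to\HH_nS$. The colimit $\HH S$ is functorial in $S$. By Lemmas \ref{cone} and \ref{relations} it is an Eilenberg--MacLane ring, and $\widetilde{\HH S}\cong S$ naturally.

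Now let $T$ be an Eilenberg--MacLane ring. Let $c_0T\to T$ be the free ring with one generator for each map $E_\xi\to T$. Obtain $c_{n+1}T\to T$ by attaching one cone for each pair consisting of a map $S^n\wedge E_\xi\to c_nT$ and a null-homotopy of its composite to $T$. Every class that vanishes in $T$ has such a representative. So the same two lemmas show that the colimit $cT\to T$ is a $\pi_*$-isomorphism.

Replacing the maps $E_\xi\to T$ by their classes, and forgetting the null-homotopies, defines compatible ring maps $c_nT\to\HH_n\widetilde T$. Their colimit is a map of Eilenberg--MacLane rings that induces the identity of $\widetilde T$. We thus have a natural chain of $\pi_*$-isomorphisms $T\leftarrow cT\to\HH\widetilde T$, and $\HH$ is the required inverse equivalence.
\end{proof}

\section{Witt Vectors}\label{sec:witt}

From now on $G$ is compact. Let $\CO$ be the set of conjugacy classes of closed subgroups $K$ with $W_GK$ finite. For a commutative ring $A$ put $A_K=A$ if $K$ is finite and $A_K=\Z$ if $K$ is infinite. Let $\W_G(A)$ be the set of finitely supported families $\alpha=(\alpha_K)_{[K]\in\CO}$ with $\alpha_K\in A_K$. For a closed subgroup $H$ define the \emph{ghost coordinate}
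\[
w_H(\alpha)=\sum_{[K]\in\CO}\chi\bigl((G/K)^H\bigr)\,\alpha_K^{(K:H)}\ \in A_H.
\]
Terms with $(G/K)^H=\emptyset$ are omitted, and $(K:H)$ means $|K|/|H|$ for finite $K$ and $1$ for infinite $K$. If $K$ is maximal with $\alpha_K\ne\alpha'_K$, then $w_K(\alpha)-w_K(\alpha')=|W_GK|(\alpha_K-\alpha'_K)$. So the $w_H$ are jointly injective when $A$ is torsion free.

Let $S$ be a Tambara functor and let $A=S(G/e)^G$ be the ring of invariants under the automorphisms of $G/e$. Let $p^K_H\colon G/H\to G/K$ denote the projection. For $a\in A_K$ put
\[
[K,a]=\begin{cases}(p^G_K)_+(p^K_e)_\bullet a&\text{if $K$ is finite,}\\ a\cdot(p^G_K)_+1&\text{if $K$ is infinite.}\end{cases}
\]
Since $a$ is invariant, this depends only on the conjugacy class of $K$. It vanishes if $W_GK$ is infinite, because a circle then acts freely on every component of every $(G/K)^H$, and the defining bispan is Euler equivalent to the empty one. Extending the formula of \cite{BrunTam}, we define the \emph{Teichm\"uller map} by
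\[
\tau_S(\alpha)=\sum_{[K]\in\CO}[K,\alpha_K].
\]

For finite $K$ and $a,b\in A$, the distributive law gives
\begin{equation}\label{sum}
(p^K_e)_\bullet(a+b)=\sum_J(p^K_{K_J})_+(p^{K_J}_e)_\bullet\bigl(a^{|J|/|K_J|}\,b^{|K\setminus J|/|K_J|}\bigr).
\end{equation}
Here $J$ runs through representatives for the $K$-orbits of subsets of $K$, and $K_J$ is the stabilizer. Only $J=\emptyset$ and $J=K$ have $K_J=K$.

For $S=\widetilde T$ define $\nu_H\colon A_H\to\Phi^HT$ to be $\varphi^H\circ(p^H_e)_\bullet$ if $H$ is finite, and the unit if $H$ is infinite.

\begin{lem}\label{ghost}
The map $\nu_H$ is a ring homomorphism, and $\varphi^H\circ\tau=\nu_H\circ w_H$.
\end{lem}

\begin{proof}
By Lemma \ref{hopf}, $\varphi^H$ kills transfers from proper subgroups of $H$. So the first claim follows from \eqref{sum}.

If $K$ is finite, the fiber of $p^K_e$ over a point of $(G/K)^H$ is a free $H$-set with $(K:H)$ orbits. The value of $(p^K_e)_\bullet a$ at that point is therefore the norm of $a^{(K:H)}$ from $e$ to $H$. Lemma \ref{hopf} gives
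\[
\varphi^H[K,a]=\chi\bigl((G/K)^H\bigr)\,\nu_H\bigl(a^{(K:H)}\bigr).
\]
For infinite $K$ this formula is immediate from Lemma \ref{hopf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
Fix finite sets containing the supports of $\alpha$ and $\alpha'$, and fix their integer coordinates at the infinite subgroups. Call the remaining coordinates $a_1,\dots,a_m\in A$. Each of the elements $\tau(\alpha)\pm\tau(\alpha')$ and $\tau(\alpha)\tau(\alpha')$ is the value on $(a_1,\dots,a_m)$ of a bispan from $\coprod_mG/e$ to $G/G$, which does not depend on $S$.

By Proposition \ref{basis} this bispan is an integer combination of basic bispans $\beta(K,z)$. The $K$-set $Z$ maps to a free $K$-space, so it is free. If $K$ is infinite, then $Z$ is empty and the value is $[K,1]$. If $K$ is finite, the value is $[K,\mu]$ for a monomial $\mu$ in the $a_i$. By \eqref{sum}, $[K,-]$ is additive up to terms $[K',a^ib^j]$ with $|K'|<|K|$. Collecting terms by descending induction on $|K|$, we write our element as $\tau(\alpha'')$. The coordinates of $\alpha''$ are integers at the infinite subgroups and integer polynomials in the $a_i$ at the finite ones, and they do not depend on $S$.

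Now take $S=\widetilde\So$. Here $A=\Z=\Phi^H\So$, and Lemma \ref{ghost} reads $\varphi^H\tau=w_H$. So $w_H(\alpha'')$ equals $w_H(\alpha)\pm w_H(\alpha')$, respectively $w_H(\alpha)w_H(\alpha')$, for all integer values of the $a_i$. These are therefore polynomial identities.

Since the $w_H$ are jointly injective over polynomial rings, these identities determine the polynomials. For torsion free $A$ they identify $\W_G(A)$ with a subring of $\prod_HA_H$. The unit has coordinate $1$ at $G$ and $0$ elsewhere. Every ring is a quotient of a torsion free one, so the polynomials define a functorial ring structure on $\W_G(A)$ for all $A$. It is the only one for which the $w_H$ are homomorphisms, and for finite $G$ this property characterizes the ring of \cite{DS}. By construction $\tau_S$ is a ring homomorphism.

For the sphere, $\tau$ is injective because $\varphi^H\tau=w_H$. It is surjective because the elements $[K,1]$ generate $\pi_0^G\So$.
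\end{proof}

\section{Equivariant Cobordism}\label{sec:cob}

\subsection{Periodic Unitary Cobordism}
For a Hermitian space $V$ let $\Gr(V)$ be the space of all complex subspaces of $V$. As in \cite{Brun}, $MP(V)$ is the Thom space of the tautological bundle over $\Gr(V\oplus V)$. Apart from the base point, its points are pairs $(X,x)$ with $x\in X$. Direct sum and the unit maps $v\mapsto(V\oplus0,v)$ make $MP$ a commutative unitary ring spectrum, on which $G$ acts only through $V$.

A commutative unitary ring spectrum $T$ has an associated commutative orthogonal ring spectrum $W\mapsto\map_*(S^{iW},T(W\otimes\CC))$. Its cocycles on $\xi$ are the cocycles of $T$ on $\xi\otimes\CC$. So our results apply to $MP$, and we may calculate with Hermitian bundles. By the theorem of Milnor and Novikov, $L=\pi_0MP\cong\U_*$ is a polynomial ring over $\Z$. The group $G$ acts trivially on it.

Brun's maps $MP(V)^H\to MP(V^H)$, $(X,x)\mapsto(X^H,x)$, induce ring homomorphisms $r^H\colon\Phi^HMP\to L$. The composite $r^H\nu_H$ is the inclusion $L_H\subseteq L$. Indeed, for finite $H$ the $H$-fixed part of $\bigoplus_{h\in H}X$ is the diagonal copy of $X$. Define subgroups of $\pi_0^GMP$ by
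\begin{align*}
E&=\{a:\varphi^Ha\in\nu_H(L_H)\text{ for all closed }H\},\\
N&=\{a:\varphi^Ha=0\text{ for all closed }H\}.
\end{align*}
Theorem \ref{split} is an immediate consequence of the following description of the image of $\tau$.

\begin{thm}\label{image}
The map $\tau$ is injective, $E=\im\tau\oplus N$, and $\pi_0^GMP/E$ is a free abelian group.
\end{thm}

The main step is a divisibility property of the maps $r^H$. We prove it with equivariant characteristic numbers, in the manner of tom Dieck \cite{tD70}. We need the Hattori--Stong theorem \cite{Hattori,Stong}: the Hurewicz map $\pi_*MU\to K_*MU$ is a split monomorphism of abelian groups. Thus an element of $L$ is divisible by $n\ge0$ if all its $K$-theory characteristic numbers are.

\begin{lem}\label{divisible}
Let $a\in\pi_0^GMP$, and suppose that $\varphi^Ka=0$ for all closed $K$ properly containing $H$. Then $r^H\varphi^Ha$ is divisible by $|W_GH|$ if $W_GH$ is finite, and it is zero otherwise.
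\end{lem}

\begin{proof}
Put $\Gamma=W_GH$. Represent $a$ by $f\colon S^V\to MP(V)$ and put $U=V^H$. The fixed point map of $f$, followed by Brun's map, is a $\Gamma$-map $g\colon S^U\to MP(U)$. It represents $r^H\varphi^Ha$ non-equivariantly.

Let $\zeta$ be the tautological bundle on $\Gr(U\oplus U)$. Fix $k\in\Z$ and an integer polynomial in the exterior power operations. Let $\omega\in K_\Gamma(\Gr(U\oplus U))$ be this polynomial applied to $\zeta-U-k$ on the component where $\zeta$ has rank $\dim U+k$, and zero on the other components. Write $t$ for $K$-theory Thom classes. By equivariant Bott periodicity,
\[
g^*(t_\zeta\cdot\omega)=t_U\cdot\chi_\omega
\]
for a unique virtual character $\chi_\omega$ of $\Gamma$. Stabilization does not change $\zeta-U$, so $\chi_\omega$ does not depend on $f$. The integers $\chi_\omega(1)$ include all $K$-theory characteristic numbers of $r^H\varphi^Ha$.

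Let $1\ne c\in\Gamma$, let $C$ be the closed subgroup generated by $c$, and let $K$ be its preimage in $N_GH$. Since $\varphi^Ka=0$, we may choose $V$ so large that $f^K$ is null-homotopic. The restriction of $g$ to $S^{U^C}=S^{V^K}$ is then $C$-equivariantly null-homotopic. On this sphere $t_U$ restricts to $t_{U^C}$ times the Euler class of $U-U^C$. Hence the product of that Euler class with $\chi_\omega|_C$ is zero. The value of the Euler class at $c$ is non-zero, because $c$ has no eigenvalue $1$ on $U-U^C$. So $\chi_\omega(c)=0$.

If $\Gamma$ is finite, then $\chi_\omega(1)=|\Gamma|\langle\chi_\omega,1\rangle$. If $\Gamma$ is infinite, then $\chi_\omega(1)=0$ by continuity. Now apply the Hattori--Stong theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
By Lemma \ref{ghost} we have $\im\tau\subseteq E$ and $r^H\varphi^H\tau=w_H$. Since $L$ is torsion free, $\tau$ is injective and $\im\tau\cap N=0$.

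Let $a\in E$. Call the set of $H$ with $\varphi^Ha\ne0$ the \emph{support} of $a$. Since $a\in E$, it is also the set of $H$ with $r^H\varphi^Ha\ne0$. If $f\colon S^V\to MP(V)$ represents $a$, then $r^H\varphi^Ha$ depends only on $f$ and the subspace $V^H$, because $X^H=X\cap(V^H\oplus V^H)$. It is therefore unchanged when $H$ is enlarged to the pointwise stabilizer of $V^H$. Such stabilizers are isotropy groups of $V^{\oplus\dim V}$, so they fall into finitely many conjugacy classes. Hence the support has finitely many maximal conjugacy classes, and each of its members is contained in a maximal one.

Let $H$ be maximal in the support. By Lemma \ref{divisible}, $W_GH$ is finite and $r^H\varphi^Ha=|W_GH|\,b$ with $b\in L$. If $H$ is infinite, the left side is an integer, and hence so is $b$. Thus $b\in L_H$ in all cases. The element $a-[H,b]$ lies in $E$. It is killed by $\varphi^H$, and it has the same image as $a$ under $\varphi^K$ unless $K$ is subconjugate to $H$. So this step replaces $[H]$, in the finite set of maximal classes, by finitely many classes of proper subgroups of $H$.

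Compact Lie groups satisfy the descending chain condition on closed subgroups. By K\"onig's lemma, repeating the step leads to an empty support after finitely many steps. This proves $a\in\im\tau+N$.

Finally, decomposing subspaces into isotypical parts gives
\[
MP(V)^H\cong MP(V^H)\wedge\Bigl(\prod_{\lambda\ne1}\Gr(V_\lambda\oplus V_\lambda)\Bigr)_+,
\]
where $\lambda$ runs through the non-trivial irreducible representations of $H$ and $V_\lambda=\operatorname{Hom}_H(\lambda,V)$. So $\Phi^HMP$ is the $MP$-homology in degree zero of a weak product of copies of $\Z\times BU$. This space has free homology concentrated in even degrees, and therefore $\Phi^HMP$ is free abelian. The map $\nu_H$ is split injective, so its cokernel is free as well.

The group $\pi_0^GMP/E$ embeds in the product of these cokernels, and hence in a product of copies of $\Z$. It is countable, because $\pi_0^GMP$ is a countable colimit of sets of homotopy classes of maps between finite $G$-complexes. Countable subgroups of products of copies of $\Z$ are free, by the Baer--Specker theorem \cite[Theorem 19.2]{Fuchs}.
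\end{proof}

\begin{remark}\label{noring}
Let $G\ne e$ be finite, and suppose that $\sigma$ is a ring retraction of $\tau$. Apply $w_e\sigma$ to the relation $a\cdot[e,1]=[e,\res^G_ea]$ and cancel $|G|$. This gives $w_e\sigma=\res^G_e$, which is surjective. But if a prime $p$ divides $|G|$, then
\[
w_e(\alpha)=\sum_{[K]}|G/K|\,\alpha_K^{|K|}
\]
is a $p$-th power in $L/p$, and $L/p$ is not perfect. So no ring retraction exists.
\end{remark}

\subsection{Geometric Cobordism}
Let $G$ be finite. For a real inner product space $W$, let $B_n(W)$ be the space of $2n$-dimensional subspaces $\gamma\subseteq W$ equipped with an orthogonal complex structure. Let $MT_n(W)$ be the Thom space of $\gamma^\perp$ over $B_n(W)$. Direct sum makes
\[
MT=\bigvee_{n\ge0}MT_n
\]
a commutative orthogonal ring spectrum. Its summands are the unitary Madsen--Tillmann spectra \cite{GMTW,GS}, and it is a unitary analogue of the spectrum $\mathbf{MGr}$ of \cite[Section 6.1]{Schwede}. Adding a trivial complex line to $\gamma$ gives stabilization maps $\Sigma^{-2}MT_n\to MT_{n+1}$. They are multiplication by a class in $\pi_{-2}MT_1$.

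Let $M$ be a closed $H$-manifold of dimension $2d$ with an invariant complex structure on $TM\oplus\R^{2k}$. Embed $M$ in a representation $V$. The complement of $\gamma=TM\oplus\R^{2k}$ in $V\oplus\R^{2k}$ is the normal bundle, so the collapse map is an $H$-map $S^V\to MT_{d+k}(V\oplus\R^{2k})$. This defines the Pontryagin--Thom homomorphism
\begin{equation}\label{PT}
\U^H_{2d}\to\colim_k\pi^H_{-2k}MT_{d+k}.
\end{equation}
It is compatible with products, restriction and induction, and it is an isomorphism by Proposition \ref{PTiso} below. The essential point is that the colimit is attained at $k=0$.

\begin{lem}\label{stable}
The stabilization maps $\pi^H_{-2k}MT_{d+k}\to\pi^H_{-2k-2}MT_{d+k+1}$ are isomorphisms for all $k\ge0$.
\end{lem}

\begin{proof}
The union $B_n$ of the $B_n(W)$ over a complete universe classifies complex $H$-vector bundles of rank $n$, and $MT_n$ is the Thom spectrum of $-\gamma$ over $B_n$. The sphere bundle of $\gamma$ over $B_{n+1}$ classifies bundles of rank $n+1$ with an invariant unit section. It is therefore equivalent to $B_n$, with $\gamma$ pulling back to $\gamma\oplus\CC$. The sphere and disc bundles give the usual cofiber sequence
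\[
\Sigma^{-2}MT_n\to MT_{n+1}\to\Sigma^\infty(B_{n+1})_+.
\]
The last term is connective. So the first map induces isomorphisms on $\pi_j^H$ for $j\le-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
By \eqref{PT} and Lemma \ref{stable} there are ring isomorphisms $\U^H_{\mathrm{ev}}\cong\pi_0^HMT$, compatible with restrictions and transfers. So $\widetilde{MT}$ is the required Tambara functor. If $M\subseteq V$ is almost complex, its class is represented by the collapse map with $k=0$. The norm of this cocycle is a product of collapse maps, and this is a collapse map for $\map^H(K,M)\subseteq\map^H(K,V)$.

For Hermitian $V$ let $MT'(V)\subseteq MT(V)$ be the part lying over the complex subspaces $\gamma$, with their induced complex structures. This is an inclusion of commutative unitary ring spectra. It is a $\pi_*$-isomorphism, since in the colimit both base spaces classify complex equivariant bundles. The formula $(\gamma,x)\mapsto(\gamma^\perp\oplus0,x)$ defines a ring map $MT'\to MP$. We obtain a morphism of Tambara functors $\widetilde{MT}\to\widetilde{MP}$, which at $G/e$ is Thom's isomorphism $\U_*\cong L$. By naturality of $\tau$, the split monomorphism of Theorem \ref{split} factors as
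\[
\W_G(\U_*)\xrightarrow{\ \tau\ }\U^G_{\mathrm{ev}}\to\pi_0^GMP.
\]
So the first map is a split monomorphism too.
\end{proof}

\section{Transversality}\label{sec:trans}

The result of this appendix is the unitary form of a theorem of Wasserman \cite{Wasserman}, and the proof adapts his consistent transversality. The case of the group of order two is in \cite{Carlisle}, related statements are in \cite{GS}, and a more general theorem of Brink is announced in \cite{Groenjes}. We include a proof to keep the paper self-contained.

\begin{prop}\label{PTiso}
For every finite group $H$ the homomorphism \eqref{PT} is an isomorphism.
\end{prop}

Consider an $H$-map $f\colon S^V\to MT_{d+k}(V\oplus\R^{2k})$, or a homotopy of such maps. It consists of an invariant open subset $O$ of $V$, respectively of $V\times[0,1]$, a subbundle $\gamma\subseteq O\times(V\oplus\R^{2k})$ with a complex structure, and a proper section $s$ of $\nu=\gamma^\perp$. We may assume that these data are smooth. Let $\pi$ be the orthogonal projection onto $\nu$.

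For $x\in O$ let $\nu'_x$ be the orthogonal complement of the $H_x$-fixed part of $\nu_x$. It is contained in $V$. Call a zero $x$ of $s$ \emph{good} if $ds_x$ is surjective and
\[
\langle ds_x(u),u\rangle>0\qquad\text{for all }0\ne u\in\nu'_x.
\]
If $x_i\to x$, then every limit of vectors in the $\nu'_{x_i}$ lies in $\nu'_x$, because $H_{x_i}\le H_x$ for large $i$. So the zeros that are not good form a compact set.

\begin{lem}\label{good}
If all zeros on $\partial O$ are good, then $s$ can be changed equivariantly on a compact subset of the interior so that all zeros are good.
\end{lem}

\begin{proof}
Order the orbit types so that larger subgroups come first. Suppose that all zeros of type earlier than $K$ are good. Let $D$ be the closed set consisting of $\partial O$ and all points of earlier type. All changes will have compact support outside $D$.

On $O^K$ the section $s$ takes values in $\nu^K$, and $W_HK$ acts freely on $O^K\setminus D$. Ordinary transversality on the quotient allows us to make $s|O^K$ transverse to the zero section of $\nu^K$.

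The zeros in $O^K$ that are still not good form a compact subset of $O^K\setminus D$. Choose an $N_HK$-invariant cut-off function $\beta\ge0$ which is $1$ on this subset, with compact support disjoint from $D$ and from its translates by $H\setminus N_HK$. Let $v_K$ be the component of $v\in O$ in the orthogonal complement of $V^K$ in $V$. For a constant $\lambda>0$, add to $s$ the equivariant extension of $v\mapsto\lambda\beta(v)\pi(v_K)$.

This does not change $s$ on $O^K$. At a zero $x\in O^K$ it adds $\lambda\beta(x)|u|^2$ to $\langle ds_x(u),u\rangle$ for $u\in\nu'_x$. For large $\lambda$ the positivity condition therefore holds at all zeros in $O^K$. At those with isotropy group $K$, the derivative is then onto both $\nu_x^K$ and $\nu'_x$. So all zeros of type $K$ are good, and we pass to the next type.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PTiso}]
Suppose that all zeros are good, and let $M=s^{-1}(0)$. Extend $ds$ by zero on $\R^{2k}$, and extend $\pi$ by zero on the direction of $[0,1]$ if there is one. Along $M$ we have the equivariant bundle maps
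\[
(1-t)\,ds+t\,\pi\colon TO\oplus\R^{2k}\to\nu,\qquad0\le t\le1.
\]
They are surjective for $t=0,1$, and by positivity their image at $x$ always contains $\nu'_x$. Every vector in $\nu_x^{H_x}$ is the value of an invariant section. Surjectivity is an open condition and $M\times[0,1]$ is compact. So there is a finite family of invariant sections $e\colon\R^{2m}\to\nu$ such that
\[
\ell_t=\bigl((1-t)\,ds+t\,\pi,\ t(1-t)\,e\bigr)\colon TO\oplus\R^{2k+2m}\to\nu
\]
is surjective for all $t$. Put $\gamma_t=\ker\ell_t$. Then $\gamma_0=TM\oplus\R^{2k+2m}$.

To prove surjectivity, start with a map $f$ and apply Lemma \ref{good}. In this case $\gamma_1=\gamma\oplus\CC^m$. Transporting its complex structure along the family $\gamma_t$ makes $M$ stably almost complex. Let $\rho$ be the retraction of a tubular neighborhood of $M$. After a homotopy we may assume that $\gamma$, and hence $\nu$, is pulled back along $\rho$ near $M$. Inverting $\ell_t$ on $\gamma_t^\perp$, consider the maps
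\[
v\mapsto\bigl(\gamma_t(\rho v),\ \ell_t^{-1}s(v)\bigr)
\]
near $M$. They all have zero set $M$, so they define a homotopy once the complement of a small neighborhood has been pushed to infinity. At $t=1$ we have the stabilization of $f$. At $t=0$ we have a map that agrees to first order along $M$ with the collapse map of $M$, and is therefore homotopic to it.

To prove injectivity, start with a null-homotopy of the collapse map of a manifold $M_0$, stationary near time zero. There $ds=\pi$ along the zero set, so these zeros are good. Lemma \ref{good} gives a compact $H$-manifold $M$ with boundary $M_0$. We may choose $e$ to vanish near the boundary, so that $\gamma_t$ is constant there. Now $\gamma_1=\gamma\oplus\R\oplus\CC^m$, and we obtain an isomorphism
\[
TM\oplus\R^{2k+2m+1}\cong\gamma\oplus\CC^{m+1}.
\]
On the boundary this is a stabilization of the given structure, up to the sign convention for the normal direction. Hence $M_0$ represents zero in $\U^H_{2d}$.
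\end{proof}

\end{document}
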